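# Weak rainbow saturation: hypergraph limits and sharper bounds for graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Ma and Xie showed that $\operatorname{rwsat}(n,H)/n$ converges for every graph $H$, with limit between $\delta/2$ and $\delta$ when $H$ has minimum degree $\delta\ge2$. We extend the convergence theorem to all uniform hypergraphs. For $\delta\ge3$ we raise the lower bound to one that is optimal to within $1/(4\delta^3)$, and we show that the upper bound is attained. We also determine the limit for every cycle and improve both known bounds for every clique.

## 1. Introduction

Let $H$ be an $r$-uniform hypergraph, or $r$-graph, with $r\ge2$. An edge-coloured $r$-graph $G$ is *weakly $H$-rainbow saturated* if its non-edges have an ordering $e_1,\dots,e_M$ with the following property: for every assignment of pairwise distinct colours to $e_1,\dots,e_M$, each $e_i$ lies in a rainbow copy of $H$ in $G+\{e_1,\dots,e_i\}$. The colouring of $G$ is arbitrary, and its colours may be reused on the $e_i$. The least number of edges of such a $G$ on $n$ vertices is $\operatorname{rwsat}(n,H)$. For graphs, this definition is due to Behague, Johnston, Letzter, Morrison and Ogden [3].

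### Previous results

For a graph $H$, let $\delta$ be its least positive degree.

- Li, Ma and Xie [8] showed that $\lim \operatorname{rwsat}(n,H)/n$ exists for every non-empty graph. It is $0$ if $\delta=1$, and lies in $[\delta/2,\delta]$ otherwise. They asked whether it is at least $(\delta+1)/2$ when $\delta\geq 2$ [8, Question 4.1].
- For the cycle $C_\ell$ with $\ell\ge4$, Bo, Lian and Liu [4] placed the limit between $1+\frac1{6\ell}$ and $1+\frac1{\ell-1}$. This answers the preceding question negatively for $\delta=2$.
- For $K_t$, the limit is at least $t-2$ by ordinary weak saturation [1, 7], and at most $t-1$ by Chakraborti, Hendrey, Lund and Tompkins [5]. Question 4.2 of [8] asks whether $\operatorname{rwsat}(n,K_t)=(t-1)n+c_t$.

For uncoloured weak saturation, convergence was proved by Alon [1] for graphs. Shapira and Tyomkyn [10] proved it for hypergraphs, confirming a conjecture of Tuza [13]; see also Terekhov [11]. I know of no earlier rainbow result for $r\ge3$.

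### New results

For an $r$-graph $H$ with at least two edges, let $s(H)$ be the least size of a vertex set contained in exactly one edge. Thus $1\le s(H)\le r$.

**Theorem 1.** *Let $H$ be an $r$-graph with at least two edges, and put $s=s(H)$. Then*
$$\gamma(H)=\lim_{n\to\infty}\operatorname{rwsat}(n,H)\Big/\binom n{s-1}$$
*exists and is positive and finite. If $s=1$, then $\operatorname{rwsat}(n,H)$ is eventually constant. If $s\ge2$, then $\operatorname{rwsat}(n,H)\ge\gamma(H)\binom n{s-1}-O(n^{s-2})$.*

A graph with $\delta\ge2$ has $s=2$, so $\gamma(H)$ is then the limit studied in [8].

**Theorem 2.** *For $\delta\ge3$, put $a_\delta=\dfrac\delta2+\dfrac{\delta^2-6}{4\delta^2+6\delta-8}$.*

1. *Every graph $H$ with least positive degree $\delta\geq3$ satisfies $\operatorname{rwsat}(n,H)\ge a_\delta n$ for $n\ge2\delta+1$.*
2. *For every $\delta\geq3$, some connected graph of minimum degree $\delta$ has $\gamma(H)<a_\delta+1/(4\delta^3)$.*
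3. *For every $\delta\ge2$, some connected graph of minimum degree $\delta$ has $\gamma(H)=\delta$.*

The best general lower bound is therefore $\delta/2+1/4-O(1/\delta)$, and Question 4.1 of [8] has a negative answer for every $\delta\ge3$.

**Theorem 3.** *We have $\operatorname{rwsat}(n,C_3)=\frac75n+O(1)$. For every fixed $\ell\ge4$,*
$$\operatorname{rwsat}(n,C_\ell)=\frac{2\ell-2}{2\ell-3}\,n+O(1).$$

**Theorem 4.** *For every $t\ge3$,*
$$t-2+\frac{t-2}{3t-5}\le\gamma(K_t)\le t-1-\frac{t-1}{9t-17}.$$

So Question 4.2 of [8] has a negative answer for every $t\geq3$. The exact value of $\gamma(K_t)$ for $t\ge4$ remains open.

Lemma 2.4 of [8], which is used in the convergence proof there, asserts that $G$ may always be recoloured to be rainbow. That assertion fails for triangles (Remark 4.1), and we do not use it. The only result we take from [8] is the bound $\gamma(H)\le\delta$, whose proof does not depend on that lemma.

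### Conventions

Edges of $G$ are *old* and added edges are *new*. A *witness* for a new edge $e$ is a rainbow copy of $H$ containing $e$ at the moment $e$ is added. A missing edge is *addable* if it has a witness under every injective colouring of the new edges, itself included.

Addability persists when other edges are added. All our constructions add only addable edges, so the ordering never depends on the colours. A subgraph consisting of new edges is always rainbow.

## 2. Hypergraphs: proof of Theorem 1

Put $h=|V(H)|$. Part (N) of the next lemma is the standard induction from the uncoloured setting [10, 13].

**Lemma 2.1.**

(O) *Let $e$ be a missing edge and $K$ an $h$-set disjoint from $e$. If all other $r$-subsets of $e\cup K$ are old and have distinct colours, then $e$ is addable.*

(N) *Let $L\subseteq Y$, where $|L|=h$ and $Y$ contains no old edge. If all $r$-subsets of $Y$ with at most $s-1$ vertices outside $L$ have been added, then all $r$-subsets of $Y$ can be added.*

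*Proof.* (O) At most one of these old edges has the colour of $e$. Delete one of its vertices in $K$. What remains is a rainbow complete $r$-graph that contains $e$ and has at least $h$ vertices.

(N) Add the remaining sets $e$ in order of increasing $|e\setminus L|$. Let $S$ be an $s$-set lying in a unique edge $f$ of $H$. Embed $H$ in $e\cup L$, sending $f$ to $e$ and $S$ into $e\setminus L$. Every other edge of this copy has fewer vertices outside $L$ than $e$ has, so it is present and new. ∎

As in [10, 11], we shall pack many copies of an optimal small example. The additional difficulty is that the old edges used to connect the copies may obstruct (N). We avoid this by using several auxiliary sets, arranged by a tournament.

**Lemma 2.2.** *There are constants $z,C$, depending only on $H$, with the following property. Let $G'$ be a coloured $r$-graph on an $n$-set $V_0$. Let $\mathcal S$ be a family of subsets of $V_0$, called seeds, each of size at most $h+s$. Suppose that, after successively adding some addable edges to $G'$, every $(s-1)$-set $T\subseteq V_0$ satisfies one of the following:*

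(i) *$T$ lies in a seed;*

(ii) *$s\geq2$, and there is an $h$-set $W\subseteq V_0\setminus T$ such that all $r$-subsets of $T\cup W$ are new edges, and $T'\cup W$ is a seed for every $(s-2)$-subset $T'$ of $T$.*

*Then $\operatorname{rwsat}(n+z,H)\le e(G')+C(|\mathcal S|+n^{s-2})$.*

*Proof.* Fix a finite tournament in which every set $J$ of at most $r$ vertices is dominated, meaning that some $i\notin J$ has $i\to j$ for all $j\in J$. Such tournaments exist by Erdős [6].

For each tournament vertex $i$, take disjoint sets $K_i,L_i$, each of $h$ fresh vertices. Put
$$Z_i=K_i\cup L_i,\qquad V_i=V_0\cup\bigcup_{j:\,i\to j}Z_j,\qquad V=V_0\cup\bigcup_iZ_i .$$
Declare the $O(n^{s-2})$ subsets of $V$ of size $s-1$ that are not contained in $V_0$ to be seeds too.

For each $i$ and each seed $S$, make every $r$-subset of $(S\cap V_i)\cup Z_i$ that meets $K_i$ an old edge *of type $i$*. Give all these edges distinct fresh colours. Together with $G'$, they form an $r$-graph $G$ of the required size. We claim that
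$$\text{no old edge contained in }V_i\cup L_i\text{ meets }L_i. \tag{1}$$
Such an edge is not in $G'$. It misses $K_i$, so it has some type $j\ne i$. It meets $K_j$, which forces $i\to j$. It also meets $L_i$, which forces $j\to i$. This is impossible, proving (1).

Perform the assumed additions inside $V_0$, and continue in three steps.

*Step 1.* For every $i$ and every seed $S$, add all $r$-subsets of $(S\cap V_i)\cup L_i$ that meet $L_i$. They are not old by (1), and they are addable by (O) with $K=K_i$.

*Step 2.* For every $i$ and every $(s-1)$-set $T\subseteq V_i$, add all $r$-subsets of $T\cup L_i$. If $T$ lies in a seed, Step 1 has done this. Otherwise take $W$ from (ii) and put $Y=T\cup W\cup L_i$. By (ii) and (1), $Y$ contains no old edge.

Consider an $r$-subset of $Y$ with at most $s-1$ vertices outside $W$. Either it lies in $T\cup W$, or it meets $L_i$ and has at most $s-2$ vertices in $T$. In both cases it has been added. Now apply (N) with $L=W$.

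*Step 3.* Let $e$ be any missing edge. Choose $i$ dominating all $j$ for which $e$ meets $Z_j$. Then $e\subseteq V_i$, and $e\cup L_i$ contains no old edge by (1). By Step 2, (N) applies to $L_i\subseteq e\cup L_i$, so $e$ can be added. ∎

*Proof of Theorem 1.* Apply Lemma 2.2 with $G'$ empty and with all $(s-1)$-sets as seeds. This gives $\operatorname{rwsat}(n,H)=O(n^{s-1})$.

Conversely, every $(s-1)$-set lies in an old edge. Otherwise it would lie in exactly one edge of a witness for the first new edge containing it, contrary to the definition of $s$. Hence $\operatorname{rwsat}(n,H)\ge\binom n{s-1}/\binom r{s-1}$.

Suppose $s=1$. For large $n$, an optimal $G$ has a set $L$ of $h$ isolated vertices. Adjoin an isolated vertex $v$, complete $G$, and apply (N) to $L\subseteq e\cup L$ for each $r$-set $e\ni v$. This shows that $\operatorname{rwsat}(n,H)$ is eventually non-increasing, and hence eventually constant.

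Now suppose $s\ge2$. Fix a large $m$ and an optimal $G_0$ on $m$ vertices. Choose an $h$-set $W$ and an $(s-1)$-set $T$ independently and uniformly at random. Call $T$ *bad* if it meets $W$ or if $T\cup W$ contains an edge of $G_0$. This has probability $O(1/m+e(G_0)/m^r)=O(1/m)$. So we can fix $W$ with only $O(m^{s-2})$ bad sets.

Take as seeds the bad sets and all sets $T'\cup W$ with $|T'|=s-2$. There are $O(m^{s-2})$ seeds. Once $G_0$ has been completed, every $(s-1)$-set of its vertices satisfies (i) or (ii).

By Rödl's theorem [9], an $n$-set has a family of $m$-subsets, called blocks, such that each $(s-1)$-set lies in at most one block and only $o(n^{s-1})$ lie in none. Place a copy of $G_0$ and its seeds on every block, and make the uncovered $(s-1)$-sets seeds. No $r$-set lies in two blocks, so the blocks can be completed separately. There are at most $\binom n{s-1}/\binom m{s-1}$ blocks. Lemma 2.2 therefore gives
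$$\limsup_{n\to\infty}\frac{\operatorname{rwsat}(n,H)}{\binom n{s-1}}\le\frac{\operatorname{rwsat}(m,H)}{\binom m{s-1}}+O(1/m),$$
where the implied constant depends only on $H$. Taking the lower limit in $m$ proves convergence. The same inequality gives the error bound. ∎

## 3. Minimum degree: proof of Theorem 2

Define
$$\varphi(x)=\frac{(\delta+1)(\delta-x)}{2(\delta-x)+1},\qquad \rho=\frac{\delta+3}{\delta+2}.$$
Direct calculation gives $\varphi(\rho)=a_\delta$ and, for $\delta\geq3$,
$$\varphi\Big(\frac{\delta+4}{\delta+3}\Big)-a_\delta=\frac{\delta+1}{(2\delta^2+3\delta-4)(2\delta^2+5\delta-5)}<\frac1{4\delta^3}. \tag{2}$$

### 3.1. The lower bound

Let $\delta\ge3$ and $n\ge2\delta+1$. Fix a weakly $H$-rainbow saturated graph $G$ on $n$ vertices, together with its ordering.

Consider the first new edge $g$ at a vertex $v$. A witness for $g$ shows that $v$ has an old edge $f$. Colouring $g$ like $f$ then shows that the old edges at $v$ carry at least $\delta$ colours. A vertex with no new edge has degree $n-1$, so $G$ has minimum degree at least $\delta$.

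Call a vertex *low* if it has degree $\delta$ in $G$. The old edges at a low vertex $v$ have distinct colours, and two rules hold.

- (R1) If the first new edge at $v$ is coloured like an old edge $f$ at $v$, then its witness contains all old edges at $v$ except $f$.
- (R2) A witness with no new edge at $v$ contains either all or none of the old edges at $v$.

**Lemma 3.1.** *Let $Z$ be an induced cycle of $G$ consisting of low vertices. Suppose $e$ is the first new edge with exactly one end on $Z$. Then some vertex of $Z$ meets at least $\delta$ new edges added before $e$.*

*Proof.* Call the earlier new edges meeting $Z$ *chords*; both their ends lie on $Z$. Call an old edge with exactly one end on $Z$ a *spoke*. Each vertex of $Z$ has $\delta-2\ge1$ spokes.

We first show that $Z$ is rainbow if there is a chord, and that $Z$ together with all its spokes is rainbow if there are at least two chords.

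Let $xy$ be the first chord, and colour it like a spoke $f$ at $x$. By (R1) and (R2), its witness contains $Z$ and all spokes other than $f$ that are not at $y$. Since $xy$ has the colour of $f$, the cycle $Z$ together with all spokes not at $y$ is rainbow. The same holds with $x$ and $y$ exchanged. It remains to compare the spokes at $x$ with those at $y$.

Let $x'y'$ be the second chord, with $x'\notin\{x,y\}$. We colour it like an old edge $f$ at $x'$, specified below, and colour $xy$ like another old edge at $x'$. By (R1), the witness for $x'y'$ contains that other edge, so it omits $xy$.

- If $y'\notin\{x,y\}$, let $f$ be a spoke. By (R2), the witness contains all old edges at $x$ and $y$.
- If, say, $y'=y$, let $f$ be the first edge of the $x'$–$y$ arc of $Z$ avoiding $x$. By (R2), the witness omits this whole arc and contains all old edges at $x$. To have degree at least $\delta$ at $y$, it must contain all spokes at $y$.

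In both cases the spokes at $x$ and $y$ lie in one rainbow graph, as required.

Now suppose that every vertex meets at most $\delta-1$ chords. Write $Z=v_1\dots v_m$, where $v_m$ is the end of $e$, and put $v_0=v_m$. For each $i<m$, pair the chords $v_iv_j$ with $j>i$ injectively with old edges at $v_i$ other than $v_{i-1}v_i$. If there is just one chord, pair it with $v_iv_{i+1}$. Pair $e$ with $v_mv_1$. The chosen old edges have distinct colours, so we may colour each of these new edges like its partner.

A witness for $e$ omits $v_mv_1$. Suppose that $i<m$ and that the witness has no edge at $v_1,\dots,v_{i-1}$. Then its edges at $v_i$ carry at most $\delta-1$ colours, so it has no edge at $v_i$ either. By induction, its only possible edges at $v_m$ are $e$ and the $\delta-2$ spokes. This is a contradiction. ∎

**Lemma 3.2.** *Every non-empty set $S$ of low vertices spans at most $\rho(|S|-1)$ old edges.*

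*Proof.* Let $S$ be a minimal counterexample and put $J=G[S]$. Then $|S|\ge3$, and minimality implies that $J$ is 2-connected. Call two vertices of $S$ *equivalent* if they lie on exactly the same cycles of $J$.

Run the process until some $x\in S$ first meets $\delta$ new edges. This happens because $n\ge2\delta+1$. We claim that every new edge meeting $S$ so far joins two equivalent vertices of $S$.

Otherwise let $uv$ be the first exception. After possibly exchanging $u$ and $v$, some cycle of $J$ contains $u$ and avoids $v$. A shortest such cycle is induced. Every earlier new edge meeting this cycle has both ends on it. This contradicts Lemma 3.1.

Let $X$ consist of $x$ and its $\delta$ new neighbours. A cycle $Z$ of $J$ through $x$ contains $X$. Let $E'$ be the set of edges of $Z$ meeting $X$, and put $q=|E'|$. The $\delta$ new neighbours are interior vertices of the path $Z-x$, so they meet at least $\delta+1$ of its edges. Hence $q\ge\delta+3$.

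Consider a path of $J$ that meets $Z$ only in its two ends and uses no edge of $Z$. Together with the two arcs between its ends, it forms two cycles, each containing all or none of $X$. Since $|X|\ge3$, they cannot both contain $X$. So one of the arcs, including its ends, avoids $X$.

It follows that the $q$ components of $Z-E'$ lie in different components of $J-E'$. By minimality,
$$e(J)\le\rho(|S|-q)+q\le\rho(|S|-1),$$
since $q(\rho-1)\ge\rho$. This is a contradiction. ∎

Let $b$ be the number of low vertices. Counting the edges that meet them gives $e(G)\ge(\delta-\rho)b$. Summing degrees gives $2e(G)\ge(\delta+1)n-b$. Eliminating $b$ yields $e(G)\ge\varphi(\rho)n$, which proves part 1.

### 3.2. Near-optimality of the lower bound

Let $T$ be a chain of $j$ disjoint cycles of length $\delta+3$, joined by $j-1$ pairwise disjoint bridges. Form $\Gamma$ from $\delta+1$ copies of $T$ as follows. For each $v\in V(T)$, add $\delta-d_T(v)$ *high* vertices, each adjacent to all $\delta+1$ copies of $v$.

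High vertices have degree $\delta+1$, and all other vertices have degree $\delta$. Counting gives
$$\frac{e(\Gamma)}{|V(\Gamma)|}=\varphi\Big(\frac{e(T)}{|V(T)|}\Big)\longrightarrow\varphi\Big(\frac{\delta+4}{\delta+3}\Big)\qquad(j\to\infty).$$
By (2), it suffices to find a connected $H$ of minimum degree $\delta$ with $\gamma(H)\le e(\Gamma)/|V(\Gamma)|$.

We build many possible moves into one graph, in the spirit of constructions for uncoloured weak saturation [2, 12]. Put $N=|V(\Gamma)|+1$. Take one copy of every rooted connected graph with minimum degree at least $\delta$ and at most $(\delta+1)N$ vertices, and identify all the roots. The resulting graph $H$ is connected and has minimum degree $\delta$.

Let $G$ be a rainbow disjoint union of copies of $\Gamma$ and one clique $K$. The order of $K$ is bounded, is sufficiently large in terms of $H$, and is chosen so that $G$ has $n$ vertices. Call $v$ *anchored* if $v\in K$ or if all edges from $v$ to $K$ have been added.

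**Claim.** *A missing edge $e$ is addable if, under every colouring, it lies in a connected rainbow subgraph $F$ on at most $N$ vertices which contains an anchored vertex and in which every unanchored vertex has degree at least $\delta$.*

*Proof.* Let $F'$ be a rainbow subgraph of bounded order containing an anchored vertex $v$. Each colour occurs at most twice in the clique on $K\cup\{v\}$. Deleting a bounded number of vertices from $K$ therefore leaves a set $K'$, disjoint from $F'$, such that no edge within $K'\cup\{v\}$ has a colour of $F'$.

At most $|K'|$ edges within $K'$ share a colour with an edge from $v$ to $K'$. By Turán's theorem, some set of at least $|K'|/3$ vertices spans none of them. So we can attach to $F'$ at $v$ a clique of any prescribed bounded order, keeping the graph rainbow.

Attach a copy of $K_{\delta+1}$ in this way at each anchored vertex of $F$. Rooted at an anchored vertex, the result is one of the graphs used to build $H$. One further clique at the root accommodates the rest of $H$. ∎

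We now add all missing edges in four stages. In each stage, $f$ denotes the old edge, if there is one, that has the colour of the edge being added. We apply the Claim to the component containing the added edge.

1. *Edges $vk$ with $v$ high and $k\in K$.* Take $vk$ and the copy of $\Gamma$ containing $v$. If $f$ lies in this copy, delete the unique copy of $T$ that $f$ meets. All remaining vertices other than $k$ have degree at least $\delta$. Thus all high vertices become anchored.

2. *Chords $ab$ of the cycles in a copy of $T$.* Take $ab$ and all old edges meeting this copy. If $f$ meets a component of $T-\{a,b\}$, delete that component. Otherwise delete $f$, if it is present. Each component sends at most one edge to $a$ and at most one to $b$, so the degree condition holds. The component of $ab$ contains a high vertex. Indeed, if a component was deleted, then at least three consecutive vertices of the cycle, including $a$ and $b$, survive, and at most two of them are ends of bridges. Otherwise all of $T$ survives and at most one edge to a high vertex is lost.

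3. *The remaining edges $vk$ with $k\in K$.* The chords of the cycle containing $v$ form a $\delta$-regular graph of new edges. Use this graph together with $vk$.

4. *All other edges.* Both ends are now anchored, so the edge itself serves as $F$.

This proves part 2.

### 3.3. The upper bound is attained

Let $H$ consist of $K_{2\delta+3}$ and one extra vertex joined to $\delta$ of its vertices. Let $G$ be weakly $H$-rainbow saturated, with $n\ge2\delta+1$. Starting from $U=\varnothing$, we grow a set satisfying $e(G[U])\ge\delta|U|$. Consider the moment at which the first new edge $e$ not contained in $U$ is added.

Suppose some copy of $K_{2\delta+3}$ then has $j\ge1$ vertices outside $U$. These vertices meet at least $j(\delta+1)$ of its edges, all old except possibly $e$. Add them to $U$.

Otherwise $e$ has an end $x\notin U$ that is the extra vertex in every witness. So $x$ has an old edge to $U$. Colouring $e$ like that edge shows that $x$ has at least $\delta$ old edges to $U$. Add $x$ to $U$.

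When all new edges lie in $U$, every vertex outside $U$ has degree $n-1\ge2\delta$ in $G$. Hence $e(G)\ge\delta n$. Together with the bound $\gamma(H)\le\delta$ from [8], this proves part 3. ∎

## 4. Cycles: proof of Theorem 3

Put $q=\ell-1$ and let $n$ be large.

### 4.1. Constructions

Let $\Lambda$ be a clique on an $\ell$-set $I$ with a long path attached, and fix $k\in I$. The *core* is a rainbow copy of the complement of $\Lambda$. Its order is large but bounded, and is adjusted so that the whole graph has $n$ vertices.

Attach many copies of the following gadget. The copies meet the core and each other only in $k$, and each uses its own colours.

- For $\ell\ge4$, the gadget is a rainbow cycle of length $2q$ through $k$. Let $x$ be the vertex opposite $k$. This adds $2q-1$ vertices and $2q$ edges.
- For $\ell=3$, the gadget consists of two 4-cycles $kzxw$ and $kzx'w'$ sharing the edge $kz$. The edges $zx,zx'$ have the same colour, and all other colours are distinct. This adds five vertices and seven edges.

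A missing edge is addable whenever its ends are joined by two edge-disjoint old paths of length $q$ whose union is rainbow. This lets us add all edges of $\Lambda$ and all edges $xk$. For $\ell=3$, it also lets us add $x'k$, $zw$ and $zw'$.

Let $B$ be the set of the vertices $x$, one from each gadget. Using cycles of new edges, add all edges between $B$ and $I$, and then all edges within $B$. Every vertex has at most one old neighbour in $B$. Call a vertex *active* once all its missing edges to $B$ have been added. We use two facts.

- Two active vertices are joined by two edge-disjoint new paths of any given length from $2$ to $q$, with interiors in $B$. In particular, a missing edge between active vertices is addable.
- A vertex $v$ with a new edge to an active vertex $a$ can be made active. First join $v$ to a vertex $b\in B$ that has no old edge to $v$ or $a$, using a new path $va\dots b$. Then add the other edges $vb'$, using new paths $vb\dots b'$.

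Since $\Lambda$ is connected, the whole core can be made active. It remains to activate the gadgets.

Let $\ell\ge4$, and let $x=z_0,z_1,\dots,z_q=k$ be either half of a gadget. Suppose that $z_{i-1}$ is active, where $1\le i<q$. Extend $z_i\dots z_q$ inside the core to an old path $P$ of length $q$, ending at $y$. If the colour of $z_iy$ does not occur on $P$, then $P$ gives a witness for $z_iy$. Otherwise use $z_iz_{i-1}$, followed by a new path of length $q-1$ to $y$ that avoids the colour of $z_iz_{i-1}$. So $z_iy$ is addable, and $z_i$ can be made active.

Let $\ell=3$. The vertex $x'$ can be made active through $x'k$. Choose an old neighbour $y$ of $k$ in the core, and ensure that $xy$ and $x'y$ have been added. Now consider $zy$. If the triangle $zky$ is not rainbow, then the colour of $zy$ differs from the common colour of $zx$ and $zx'$. At most one of $xy,x'y$ has that common colour, so $zxy$ or $zx'y$ is rainbow. Thus $zy$ is addable, and $z,w,w'$ can be made active.

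This proves both upper bounds.

### 4.2. The lower bound for $\ell\ge4$

Let $G$ be weakly $C_\ell$-rainbow saturated. Here and in Section 4.3 we may assume that $e(G)<2n-3$. Then
$$\text{a vertex partition with all non-edges inside classes has at most two classes.}\tag{3}$$

Starting with singletons, we maintain a partition $\mathcal P$ with at least $\frac{2q}{2q-1}(n-|\mathcal P|)$ old edges inside classes. Let $uv$ be the first new edge joining different classes, and contract each class to a vertex, keeping parallel edges.

A witness for $uv$ gives a path of at most $q$ old edges between the classes of $u$ and $v$. Colouring $uv$ like an edge of this path gives a second such path, which avoids that edge. So the contracted multigraph has a cycle of length $j$ with $2\le j\le2q$. Merge its $j$ classes. The invariant is preserved because $j/(j-1)\ge2q/(2q-1)$.

By (3), the procedure ends with at most two classes. Hence $e(G)\ge\frac{2q}{2q-1}(n-2)$.

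### 4.3. The lower bound for triangles

Let $G$ be weakly $C_3$-rainbow saturated. It is connected, since every new edge joins vertices with a common neighbour.

Consider pairs $(\mathcal P,\mathcal Q)$, where $\mathcal P$ is a vertex partition and $\mathcal Q$ is a set of 4-cycles of $G$, each alternating between two distinct classes. Call $X\subseteq E(G)$ *tame* if both of the following hold:

- every edge of $X$ joining distinct classes lies in a member of $\mathcal Q$;
- $X$ has an even number of edges between any two distinct classes.

Tame sets form a vector space over $\mathbb F_2$. Call an edge set *even* if all its degrees are even, and let $\tau$ be the dimension of the space of tame even sets. Thus $\tau\le e(G)-n+1$. Call $(\mathcal P,\mathcal Q)$ a *state* if:

(a) every copy of $K_{2,3}$ in $G$ lies inside one class;

(b) any two vertices in the same class are exactly the odd-degree vertices of some tame set, called a *link* between them;

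(c) $n-|\mathcal P|+\frac12|\mathcal Q|\le\frac52\tau$.

A state exists. Start with singletons and $\mathcal Q=\varnothing$, and repeatedly merge the $j\ge2$ classes met by a copy of $K_{2,3}$. The classes stay connected, so (b) holds, and $\tau$ equals the number of internal edges minus $n-|\mathcal P|$. At least $j$ edges become internal if $j\le3$, and at least $j+1$ do if $j\in\{4,5\}$. So $\tau$ increases by at least one or two, respectively, and (c) is preserved.

Choose a state with $|\mathcal P|$ least. A *fusion* merges two classes joined by an old edge and discards the members of $\mathcal Q$ that become internal. It preserves (a), (b) and tameness, and raises the left side of (c) by at most one. Minimality therefore gives:

(d) no two members of $\mathcal Q$ join the same two classes;

(e) an even set that becomes tame after one or two fusions is already tame.

We show that every non-edge lies inside a class. Then (3) and (c) give $e(G)\ge n-1+\frac25(n-2)$, as required. Suppose instead that $uv$ is the first new edge joining distinct classes, say $u\in P$ and $v\in Q$.

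*Case 1: $G$ contains a 4-cycle $S=uwvw'$.* We first check that $S$ is not tame. Otherwise, by (d), it shares two edges with some $S'\in\mathcal Q$. If $V(S)=V(S')$, the non-adjacent vertices $u,v$ are opposite on $S'$, so they lie in one class. If $V(S)\ne V(S')$, then $S\cup S'$ is a copy of $K_{2,3}$ violating (a). Both are impossible.

Merge $P$ with $Q$, and merge the class of $w$ with that of $w'$. Put $S$ into $\mathcal Q$, and discard all members that are now internal. Tame sets stay tame, and $S$ becomes tame. The paths $uwv$ and $wuw'$ are tame, so (b) persists. The left side of (c) rises by at most $5/2$, and $\tau$ rises by at least one. This contradicts minimality.

*Case 2: $u$ and $v$ have at most one common neighbour in $G$.* Let $E$ be the set of old edges between $P$ and $Q$. Any two edges of $E$, together with links in $P$ and $Q$, sum to an even set that becomes tame after one fusion. By (e), that pair of edges is itself tame. By (d), either $|E|\le1$ or $E$ is a single member of $\mathcal Q$. Since $uv\notin E(G)$, at most two edges of $E$ meet $\{u,v\}$.

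Consider the triangles $uwv$ present when $uv$ is added. Each one with $w\in P\cup Q$ uses its own edge of $E$ meeting $\{u,v\}$.

If $w$ lies in a third class, then $uw$ and $wv$ are both old, and $E$ must be empty. Otherwise $uw$, $wv$, an edge of $E$ and suitable links sum to an even set with an odd number of $P$–$Q$ edges. That set is not tame but becomes tame after two fusions, contrary to (e).

So there are at most two triangles through $uv$, and each contains an old edge. If there is only one, colour $uv$ like an old edge of it. If there are two, one of them contains a new edge $g\ne uv$ and an old edge of some colour $\beta$. The other contains an old edge of some colour $\alpha$. Give $uv$ colour $\alpha$, and give $g$ colour $\beta$ if $\beta\ne\alpha$. In all cases $uv$ has no witness, a contradiction. ∎

**Remark 4.1.** A *rainbow* weakly $C_3$-rainbow saturated graph has at least $\frac32n-2$ edges. So Theorem 3 rules out the recolouring asserted in [8, Lemma 2.4].

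To see this, let a new edge $uv$ join two components of the graph of earlier new edges. Since $G$ is rainbow, all triangles through $uv$ with exactly one old edge can be spoiled simultaneously, using their earlier new edges. The colour of $uv$ can spoil one more triangle. Hence $uv$ is a diagonal of a 4-cycle of $G$.

Identify the vertices with the standard basis of $\mathbb R^n$. We may assume (3), so the vectors $u-v$ of such diagonals span a space of dimension at least $n-2$. In the real cycle space, viewed as a space of skew-symmetric matrices, the cycle $abcd$ is $(a-c)\wedge(b-d)$. Its column space is spanned by its two diagonals. Choosing a basis from among the 4-cycles gives $n-2\le2(e(G)-n+1)$.

## 5. Cliques: proof of Theorem 4

Put $d=t-2$.

### 5.1. The upper bound

A *body* consists of a clique $A$ of order $d+1$, completely joined to an independent set $I$ made of $2d$ pairs of *twins*. For twins $u,u'$ and each $a\in A$, the edges $au$ and $au'$ have the same colour. All other colours are distinct. Designate $d+1$ vertices of $I$ as *pins*, numbered $0,\dots,d$.

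Take bodies $X_j,Y_j$ for $1\le j\le N$, each with its own colours. Identify pin $i$ of $X_j$ with pin $d-i$ of $Y_{j+2i-d}$ whenever the latter body exists. Any two of these bodies share at most one vertex. Give pin $i$ of $X_j$ or $Y_j$ the *time* $j+i$. Identified pins have the same time.

Only $O(1)$ pins are unmatched. Take one more body, and enlarge its independent set $I_0$ by these pins and by $O(1)$ padding vertices, using fresh colours on the extra edges. The resulting graph has $(9d+1)N+O(1)$ vertices and $9d(d+1)N+O(1)$ edges. The ratio tends to the claimed upper bound. Let $J$ be the union of the independent sets of all the bodies; it contains no old edge.

*Pairs inside a body.* If $u,v\in I$ are not twins, the old edges within $A\cup\{u,v\}$ have distinct colours. Deleting one vertex of $A$ avoids the colour of $uv$, so $uv$ is addable. Twins can then be joined using cliques of new edges.

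*Pairs inside $J$.* Suppose a vertex of $J$ has $d$ new edges to a clique of new edges within $J$. Then it can be joined to the whole clique. Start with the clique $I_0$, and absorb the other pins in order of time. Each has $i$ earlier pins in one of its bodies and $d-i$ in the other, so it has the $d$ edges it needs. Every other vertex of $J$ is then absorbed through the pins of its body.

*Pairs $ay$ with $a\in A$ and $y\in J\setminus I$.* Consider the $2d$ colours on the edges from $a$ to the twins. Each occurs on at most one new edge. If that edge is $ay$, delete the twin pair of that colour. Otherwise delete one end of that edge among the twins, if it has such an end.

At most $d$ pairs are deleted entirely. Choose one surviving vertex from each of $d$ pairs. Together with $a$ and $y$, these vertices form a rainbow $K_t$.

Finally, every remaining pair has $d$ common new neighbours in $J$, so it is addable.

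### 5.2. The lower bound

We refine Kalai's rigidity method [7]. Let $G$ be weakly $K_t$-rainbow saturated on an $n$-set $V$, with $n\ge t$, and fix a generic map $p:V\to\mathbb R^d$. For $B\subseteq V$ with $|B|\ge d+1$, let $D(B)$ be the space of vectors $\lambda\in\mathbb R^V$ supported on $B$ such that
$$\sum_x\lambda_x=0,\qquad\sum_x\lambda_xp(x)=0.$$
It has dimension $|B|-d-1$. For a $t$-set $Q$, the space $D(Q)$ is spanned by one vector $\lambda_Q$, whose support is exactly $Q$.

The next lemma is a case of Whiteley's theorem on generic liftings [14]. We include a proof.

**Lemma 5.1.** *If $\{\lambda_Q:Q\in\mathcal A\}$ is minimally linearly dependent, then it spans $D(\bigcup\mathcal A)$.*

*Proof.* Suppose that $|\bigcup\mathcal A'|\ge|\mathcal A'|+d+1$ for every non-empty $\mathcal A'\subseteq\mathcal A$. Take a matrix $\mu$ with one generic row supported on each $Q\in\mathcal A$. By Hall's theorem, it has full row rank after any $d+1$ columns are deleted. So its kernel projects onto every set of $d+1$ coordinates.

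Hence $d+1$ generic kernel vectors form an $n\times(d+1)$ matrix with no zero entries, in which any $d+1$ rows are independent. Rescale its rows to have the form $(1,p'(x))$, and rescale the columns of $\mu$ inversely. Then $p'$ is in general position, and its vectors $\lambda_Q$ are multiples of the rows of $\mu$, so they are independent. The entries of $\lambda_Q$ can be taken to be minors, which are polynomials in the points. So the vectors are also independent for the generic map $p$, a contradiction.

Therefore some non-empty $\mathcal A'$ has $|\mathcal A'|>\dim D(\bigcup\mathcal A')$. This subfamily is dependent, so it equals $\mathcal A$. Its rank is $|\mathcal A|-1\ge\dim D(\bigcup\mathcal A)$, as required. ∎

Put $G_i=G+\{e_1,\dots,e_i\}$ for $0\le i\le M$. Let $W_i$ be the span of the vectors $\lambda_Q$, and let $S_i$ be the span of the matrices $\lambda_Q\lambda_Q^{\mathsf T}$, where $Q$ ranges over the $t$-cliques of $G_i$. Then $S_i\subseteq\operatorname{Sym}^2W_i$ and $W_M=D(V)$.

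Call step $i$ *single* if $e_i$ lies in only one $t$-clique of $G_i$. That clique consists of new edges, since otherwise we could colour $e_i$ like one of its old edges.

Choose nested bases of the spaces $W_i$, using vectors of $t$-cliques of $G_i$. Call the basis vectors chosen at single steps *free*. Let $U$ be the span of the other basis vectors, and put $m=\dim U$. We bound $m$ from above and below.

**An upper bound on $m$.** We have $\dim S_0\ge\dim W_0$. Every step increases $\dim S_i$, because the matrix entry at $e_i$ vanishes on $S_{i-1}$.

We claim that a non-single step with $j=\dim W_i-\dim W_{i-1}$ increases $\dim S_i$ by at least $1+j/2$. For $j=0$ this has just been shown. For $j\ge2$, the matrices $\lambda\lambda^{\mathsf T}$ of the $j$ new basis vectors are independent modulo $\operatorname{Sym}^2W_{i-1}$, and $j\ge1+j/2$.

For $j=1$, take the vectors $\lambda,\lambda'$ of two cliques through $e_i$, with $\lambda\notin W_{i-1}$. Suppose that a non-trivial combination of $\lambda\lambda^{\mathsf T}$ and $\lambda'\lambda'^{\mathsf T}$ lies in $S_{i-1}$. The entry at $e_i$ forces both coefficients to be non-zero. The column space of the combination then contains $\lambda$, a contradiction. This proves the claim.

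Summing over all steps gives $M+m/2\le\dim\operatorname{Sym}^2D(V)=\binom{n-d}2$. Equivalently,
$$e(G)\ge dn-\binom{d+1}2+\frac m2. \tag{4}$$

**A lower bound on $m$.** Say that a map $u:V\to\mathbb R^d$ *annihilates* $\lambda$ if $\sum_x\lambda_xu(x)=0$. It annihilates $D(B)$ exactly when it has the affine form $u(x)=Ap(x)+b$ on $B$. Say that $u$ *preserves* $xy$ if
$$\langle u(x)-u(y),\,p(x)-p(y)\rangle=0.$$
The maps annihilating $U$ form a space of dimension $d(n-m)$.

Consider the linear matroid on all $t$-sets $Q$ with $\lambda_Q\in U$. The ranks of its connected components sum to $m$. Let $\mathcal C$ be a component, of rank $k$. Any two of its members lie in a common circuit. By Lemma 5.1, a map annihilating $U$ therefore has one affine form $Ap+b$ on all members of $\mathcal C$.

Let $E_{\mathcal C}$ be the set of edges $e_i$ that lie in a clique of $G_i$ belonging to $\mathcal C$. Choose one such clique for each of these edges. Their matrices $\lambda_Q\lambda_Q^{\mathsf T}$ are independent, because the clique chosen for $e_i$ contains no later edge. So $|E_{\mathcal C}|\le\binom{k+1}2$.

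Moreover, whether $u$ preserves these edges depends only on the symmetric part of $A$. Preserving $E_{\mathcal C}$ therefore imposes at most
$$\min\left\{\binom{k+1}2,\binom{d+1}2\right\}\le\frac{(d+1)k}2$$
independent linear conditions. So the space $\mathcal M$ of maps that annihilate $U$ and preserve every $E_{\mathcal C}$ satisfies
$$\dim\mathcal M\ge dn-\frac{(3d+1)m}2. \tag{5}$$

We show by induction on $i$ that every $u\in\mathcal M$ annihilates $W_i$ and preserves $e_1,\dots,e_i$. This holds for $i=0$, since $W_0\subseteq U$.

Suppose step $i$ is single, with $e_i=xy$ and clique $Q$. All other edges of $Q$ are earlier new edges, so $u$ preserves them. On each of the simplices $Q-x$ and $Q-y$, the map $u$ is therefore affine with skew-symmetric linear part. These two affine maps agree on $d$ affinely independent points. A skew-symmetric matrix of rank at most one is zero, so the maps coincide. Thus $u$ annihilates $\lambda_Q$ and preserves $e_i$.

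Suppose step $i$ is not single. Then $W_i\subseteq W_{i-1}+U$, so $u$ annihilates $W_i$. Take a $t$-clique $Q$ of $G_i$ through $e_i$. If $\lambda_Q\in U$, then $e_i$ lies in some $E_{\mathcal C}$ and is preserved. Otherwise the expansion of $\lambda_Q$ in our basis of $W_i$ involves a free vector $\lambda_{Q'}$. Apply Lemma 5.1 to the circuit given by this expansion. It shows that $u$ has the same affine form on $Q$ as on $Q'$. On $Q'$ the linear part is skew-symmetric, so $u$ preserves $e_i$. This completes the induction.

Every member of $\mathcal M$ thus annihilates $D(V)$, so $\dim\mathcal M\le d(d+1)$. By (5), $m/2\ge d(n-d-1)/(3d+1)$. Substituting in (4) gives
$$e(G)\ge dn-\binom{d+1}2+\frac{d(n-d-1)}{3d+1},$$
which proves Theorem 4. ∎

## References

1. N. Alon, An extremal problem for sets with applications to graph theory, *J. Combin. Theory Ser. A* 40 (1985), 82–89.
2. R. Ascoli and X. He, Rational values of the weak saturation limit, arXiv:2501.15686.
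3. N. Behague, T. Johnston, S. Letzter, N. Morrison and S. Ogden, The rainbow saturation number is linear, *SIAM J. Discrete Math.* (2024); arXiv:2211.08589.
4. J. Bo, X. Lian and J. Liu, Weak rainbow saturation numbers of paths, stars and cycles, arXiv:2609.03823.
5. D. Chakraborti, K. Hendrey, B. Lund and C. Tompkins, Rainbow saturation for complete graphs, *SIAM J. Discrete Math.* (2024); arXiv:2212.04640.
6. P. Erdős, On a problem in graph theory, *Math. Gaz.* 47 (1963), 220–223.
7. G. Kalai, Weakly saturated graphs are rigid, *Ann. Discrete Math.* 20 (1984), 189–190.
8. X. Li, J. Ma and T. Xie, Weak rainbow saturation numbers of graphs, *J. Graph Theory* (2025); arXiv:2401.11525. Numbering follows the arXiv version.
9. V. Rödl, On a packing and covering problem, *European J. Combin.* 6 (1985), 69–78.
10. A. Shapira and M. Tyomkyn, Weakly saturated hypergraphs and a conjecture of Tuza, *Proc. Amer. Math. Soc.* (2023); arXiv:2111.02373.
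11. N. Terekhov, A short proof of Tuza's conjecture for weak saturation in hypergraphs, arXiv:2504.03816.
12. N. Terekhov and M. Zhukovskii, Weak saturation in graphs: a combinatorial approach, *J. Combin. Theory Ser. B* 172 (2025), 146–167.
13. Zs. Tuza, Asymptotic growth of sparse saturated structures is locally determined, *Discrete Math.* 108 (1992), 397–402.
14. W. Whiteley, A matroid on hypergraphs, with applications in scene analysis and geometry, *Discrete Comput. Geom.* 4 (1989), 75–95.
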